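\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\title{Reducible dynatomic curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dynatomic curves of the family $z^d+c$ are irreducible in characteristic $0$, and Doyle and Poonen suggested that they remain so in every characteristic not dividing $d$. We show that this is false: the curve of period $3$ for $z^3+c$ has two components in characteristic $2$. We also prove that there is no other exception among the periodic curves of period at most $3$, and none among the preperiodic curves of eventual period at most $2$.
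\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ be an integer, let $k$ be an algebraically closed field whose characteristic does not divide $d$, and put $f(z)=f_c(z):=z^d+c$. We write $f^n$ for the $n$th iterate of $f$, with $f^0(z)=z$. A point $x$ has {\bf exact period} $n$ if $n$ is the least positive integer with $f^n(x)=x$. The $n$th {\bf dynatomic polynomial} is
\[
\Phi_n(c,z):=\prod_{e\mid n}\bigl(f^e(z)-z\bigr)^{\mu(n/e)}\in\bbZ[c,z],
\]
and its zero locus in the plane over $k$ is the {\bf dynatomic curve} $Y_1(n)$. Apart from finitely many points, this curve consists of the pairs $(c,x)$ such that $x$ has exact period $n$ for $f_c$.

Points that enter an $n$-cycle after exactly $m\ge1$ steps are said to have {\bf preperiod} $m$ and {\bf eventual period} $n$. They are parametrized by the $d-1$ curves
\[
Y_1(m,n)^\zeta:\quad \Phi_n\bigl(c,\zeta^{-1}f^{m-1}(z)\bigr)=0,
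\]
where $\zeta$ runs over the $d$th roots of unity other than $1$; see \cite[\S2]{DP}.

\subsection{Irreducibility in characteristic zero}
The following theorem combines work of several authors.

\begin{thm}[Bousch \cite{Bousch}, Lau--Schleicher \cite{LS}, Morton \cite{Morton}, Gao \cite{Gao}]\label{thm:char0}
If $k$ has characteristic $0$, then all the curves $Y_1(n)$ and $Y_1(m,n)^\zeta$ are irreducible.
\end{thm}

This is the dynamical counterpart of the irreducibility of the modular curves that classify elliptic curves with a point of order $N$. By work of Igusa \cite{Igusa}, those curves stay irreducible in every characteristic not dividing $N$, and one may hope for a similar statement here.

\subsection{Positive characteristic}
Morton \cite{Morton} showed that $Y_1(n)$ stays irreducible modulo the primes that divide neither $d$ nor a certain discriminant depending on $n$. Doyle, Krieger, Obus, Pries, Rubinstein-Salzedo, and West \cite{DKOPRW} refined this criterion. For $d=2$ they also proved that the quotient of $Y_1(n)$ which parametrizes cycles stays irreducible at certain primes of bad reduction \cite[Thm.~B]{DKOPRW}.

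Doyle and Poonen \cite{DP} proved that the components of the dynatomic curves have gonality tending to infinity whenever the characteristic does not divide $d$. In positive characteristic they had to do so without knowing what the components are. On the basis of computations, at least for $d=2$, they suggested that the following question has an affirmative answer.

\begin{ques}[Doyle--Poonen {\cite[\S2]{DP}}]\label{ques}
Does Theorem~\ref{thm:char0} hold in every characteristic not dividing $d$?
\end{ques}

\subsection{Main results}
We answer Question~\ref{ques} in the negative.

\begin{thm}\label{thm:main}
Let $d=3$, let $k$ have characteristic $2$, and let $\omega\in\bbF_4$ be a primitive cube root of unity. Put
\[
\delta:=z^3+z+c,\qquad Q:=z^2+z\delta+\delta^2 .
\]
Then
\begin{equation}\label{eq:factor}
\Phi_3(c,z)=\bigl(1+Q(\delta^2+\omega^2z\delta+\omega)\bigr)\bigl(1+Q(\delta^2+\omega z\delta+\omega^2)\bigr),
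\end{equation}
and the two factors are distinct and irreducible over $k$. Thus $Y_1(3)$ has exactly two components, and $Y_1(m,3)^\zeta$ is reducible for all $m$ and $\zeta$.
\end{thm}

The next two theorems show that this is the only counterexample of period $3$, and that there is none of smaller eventual period.

\begin{thm}\label{thm:three}
Let $k$ have characteristic $p>0$, with $p\nmid d$. The following are equivalent:
\begin{enumerate}[(i)]
\item $Y_1(3)$ is reducible.
\item $(d,p)=(3,2)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:two}
Let $k$ have characteristic $p>0$, with $p\nmid d$, and let $n\in\{1,2\}$. Then $Y_1(n)$ is irreducible, and so is $Y_1(m,n)^\zeta$ for all $m$ and $\zeta$.
\end{thm}

We do not determine all the exceptions. In particular, our results leave open whether Question~\ref{ques} has an affirmative answer when restricted to $d=2$, or to large $n$.

\subsection{Cycles over fields of characteristic two}
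The two factors in \eqref{eq:factor} are conjugate over $\bbF_2$. This makes $3$-cycles very scarce over fields that do not contain $\bbF_4$.

\begin{cor}\label{cor:cycles}
Let $K$ be a field of characteristic $2$.
\begin{enumerate}[(a)]
\item Suppose that $K$ does not contain $\bbF_4$, and let $c\in K$. Then $z^3+c$ has a point of exact period $3$ in $K$ if and only if $c=1$ and $K$ contains $\bbF_8$.
\item Suppose that $K=\bbF_{2^r}$. Put $\varepsilon=1$ if $3\mid r$, and $\varepsilon=0$ otherwise. The number of pairs $(c,x)\in K^2$ such that $x$ has exact period $3$ for $z^3+c$ is $3\varepsilon$ if $r$ is odd, and $2^{r+1}-8-3\varepsilon$ if $r$ is even.
\end{enumerate}
\end{cor}

By comparison, an irreducible curve would give $2^r+O(2^{r/2})$ pairs for every $r$.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects three standard lemmas. In Section~\ref{sec:model} we replace $Y_1(3)$ by a plane curve of degree $d+1$ whose singularities lie on an explicit cubic. B\'ezout's theorem then leaves only the cases $d\le5$. These are treated in Section~\ref{sec:three}, which contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:three} and of Corollary~\ref{cor:cycles}. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}.

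\section{Preliminaries on curves and iterates}\label{sec:prelim}

From now on $k$ has characteristic $p>0$, with $p\nmid d$. The polynomial $f^n(z)-z$ is monic, and it is separable over $k(c)$ by \cite[Lem.~4.2]{DP}. Hence $\Phi_n$ is squarefree, and the points of exact period $n$ form a dense open subset of $Y_1(n)$.

We write $I_P(G,H)$ for the intersection multiplicity of two ternary forms at $P\in\bbP^2(k)$.

\begin{lem}\label{lem:bezout}
Let $G,H,S$ be nonconstant ternary forms, with $G$ coprime to $H$ and to $S$. Suppose that $S$ lies in the ideal generated by $G$ and $H$ in the local ring of every point of $\bbP^2$. Then $\deg H\le\deg S$. If equality holds, then $I_P(G,H)=I_P(G,S)$ for all $P$.
\end{lem}

\begin{proof}
Locally we have $(G,S)\subseteq(G,H)$, so $I_P(G,S)\ge I_P(G,H)$. Sum over $P$ and apply B\'ezout's theorem.
\end{proof}

The second lemma is a form of the Mason--Stothers inequality \cite{Mason}.

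\begin{lem}\label{lem:mason}
If $\rho:\bbP^1\to\bbP^1$ is a nonconstant separable map, then $\rho^{-1}\{0,1,\infty\}$ has at least $\deg\rho+2$ points.
\end{lem}

\begin{proof}
If there are $N$ such points, the Riemann--Hurwitz formula gives $2\deg\rho-2\ge3\deg\rho-N$.
\end{proof}

The third is the usual norm criterion for the irreducibility of iterates; compare \cite{HJM}.

\begin{lem}\label{lem:norm}
Let $L$ be a field containing $k(c)$, and let $y\in L$. Suppose that $f^j(0)-y$ is not an $\ell$th power in $L$ for any $j\ge1$ and any prime $\ell\mid d$. Then $f^j(z)-y$ is irreducible over $L$ for all $j\ge0$.
\end{lem}

\begin{proof}
The case $j=0$ is clear. Suppose that $f^{j-1}(z)-y$ is irreducible, and let $\alpha$ be one of its roots. The norm of $\alpha-c$ from $L(\alpha)$ to $L$ is $\pm(f^j(0)-y)$. Since $k$ is algebraically closed, it follows that $\alpha-c$ is not an $\ell$th power in $L(\alpha)$ for any prime $\ell\mid d$. By Kummer theory, $z^d+c-\alpha$ is irreducible over $L(\alpha)$. Its roots are therefore roots of $f^j(z)-y$ of degree $d^j$ over $L$.
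\end{proof}

\section{A plane curve attached to period three}\label{sec:model}

\subsection{Comparison with the dynatomic curve}
Take coordinates $x_0,x_1,x_2$ on $\bbP^2$, with indices read modulo $3$, and put $a_i:=x_{i+2}-x_i$. Then
\begin{equation}\label{eq:relations}
\sum_i a_i=0\qquad\text{and}\qquad\sum_i a_ix_{i+1}=0 .
\end{equation}
Let $C$ be the curve of degree $d+1$ defined by
\begin{equation}\label{eq:F}
F:=\sum_i a_ix_i^d=a_0(x_0^d-x_1^d)+a_2(x_2^d-x_1^d).
\end{equation}
The form $F$ is invariant under cyclic permutation of the variables.

\begin{prop}\label{prop:model}
The form $F$ is squarefree, and $C$ and $Y_1(3)$ have the same number of irreducible components.
\end{prop}

\begin{proof}
Let $C^\circ\subset C$ be the set on which the $x_i$ are distinct and the $x_i^d$ are not all equal. Its complement in $C$ is finite, because
\begin{equation}\label{eq:diagonal}
F(x,x,w)=(x-w)(w^d-x^d).
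\end{equation}
By \eqref{eq:relations}, a triple with distinct entries satisfies $F=0$ if and only if there are $\beta,\gamma\in k$ with
\[
x_i^d=\beta x_{i+1}+\gamma\qquad(i=0,1,2).
\]
Here $\beta=(x_0^d-x_1^d)/(x_1-x_2)$ is homogeneous of degree $d-1$, and it is nonzero exactly when the point lies in $C^\circ$. The triple is a cycle of some $f_c$ if and only if $\beta=1$, and then $c=-\gamma$. Thus the map
\begin{equation}\label{eq:map}
(c,z)\longmapsto\bigl(z:f(z):f^2(z)\bigr)
\end{equation}
identifies the points of exact period $3$ with the points of the finite flat cover of $C^\circ$ given by $\lambda^{d-1}\beta=1$.

Let $D$ be a component of $C$, and let $\zeta\ne1$ be a $d$th root of unity. The line $x_2=\zeta x_1$ meets $D$ at some point $P$. There \eqref{eq:F} reads $(x_2-x_0)(x_0^d-x_1^d)=0$, so $x_0^d=x_1^d=x_2^d\ne0$ and $a_2\ne0$. In the chart $x_1=1$, the functions $\xi=x_0^d-1$ and $\eta=x_2^d-1$ are local coordinates at $P$, and
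\[
F=a_0\xi+a_2\eta,\qquad\beta=\xi/a_2 .
\]
Hence $F$ has nonzero differential at $P$, and $\beta$ is a uniformizer of $D$ at $P$. The first fact shows that $D$ occurs in $C$ with multiplicity one. The second shows, by Eisenstein's criterion, that $T^{d-1}-\beta$ is irreducible over $k(D)$. Therefore exactly one component of $Y_1(3)$ lies over $D$.
\end{proof}

\subsection{Singular points}
Put $O:=(1:1:1)$ and
\[
q:=a_0^2+a_0a_1+a_1^2=a_0^2-a_1a_2=a_2^2-a_0a_1 .
\]

\begin{lem}\label{lem:O}
The point $O$ is a double point of $C$ with tangent cone $q=0$, and it is a node if $p\ne3$. No line through $O$ is contained in $C$.
\end{lem}

\begin{proof}
In the chart $x_1=1$, the functions $a_0,a_1$ are local coordinates at $O$. By \eqref{eq:F}, the lowest order term of $F$ is $d(a_0a_1-a_2^2)=-dq$. This proves the first assertion.

A line through $O$ that lies in $C$ must lie in the tangent cone. On such a line we have $a_1=\theta a_0$ and $a_2=\theta^2a_0$, where $\theta^2+\theta+1=0$, so that
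\begin{equation}\label{eq:line}
F=a_0\bigl(x_0^d+\theta x_1^d+\theta^2x_2^d\bigr).
\end{equation}
The forms $x_0,x_1$ are coordinates on the line. As $p\nmid d$, the binary form $x_0^d+\theta x_1^d$ has $d$ distinct zeros, so it is not a multiple of $x_2^d$. Hence \eqref{eq:line} does not vanish identically.
\end{proof}

The next proof uses a familiar device for equations of Fermat type: we differentiate, regard the $d$th powers as linear unknowns, and apply Cramer's rule.

\begin{prop}\label{prop:cubic}
Suppose that $F=GH$, with $G$ and $H$ nonconstant.
\begin{enumerate}[(a)]
\item Both $G$ and $H$ have degree at most $3$. In particular, $d\le5$.
\item If $\deg H=3$ and $G(O)=0$, then $p=3$ and $H(O)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Differentiating \eqref{eq:F} gives
\[
\begin{pmatrix}F\\ x_0\,\partial F/\partial x_0\\ x_1\,\partial F/\partial x_1\end{pmatrix}
=
\begin{pmatrix}a_0&a_1&a_2\\ da_0-x_0&x_0&0\\ 0&da_1-x_1&x_1\end{pmatrix}
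\begin{pmatrix}x_0^d\\ x_1^d\\ x_2^d\end{pmatrix}.
\]
The determinant of the square matrix is $d\cdot S$, where
\begin{equation}\label{eq:S}
S:=d\,a_0a_1a_2+a_0^2x_1-a_1a_2x_0=x_0\,q+a_0a_1(da_2-a_0).
\end{equation}
The form $F$ and its partial derivatives lie in $(G,H)$. By Cramer's rule, so does $x_i^dS$ for each $i$. Hence $S\in(G,H)$ in the local ring of every point of $\bbP^2$.

We claim that $S$ is coprime to $F$. Use $x_0,a_0,a_1$ as variables, and let $g$ be the greatest common divisor of $q$ and $a_0a_1(da_2-a_0)$. The factors of $g$ define lines through $O$, so they do not divide $F$ by Lemma~\ref{lem:O}. The quotient $S/g$ is irreducible, since it is linear in $x_0$ with coprime coefficients. At $(x_0,x_1,x_2)=(0,0,1)$ we have $S=0$, $q=1$, and $F=-1$. Thus $S/g$ vanishes at a point where $F$ does not, and the claim follows.

The forms $G$ and $H$ are coprime by Proposition~\ref{prop:model}. Lemma~\ref{lem:bezout} now gives $\deg H\le3$, and by symmetry $\deg G\le3$.

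In the situation of (b), the same lemma gives $I_O(G,H)=I_O(G,S)$. This number is at least $2$, because $S$ is singular at $O$ by \eqref{eq:S}. So $H(O)=0$ and $O$ is not a node of $C$, which forces $p=3$ by Lemma~\ref{lem:O}.
\end{proof}

\section{Dynatomic curves of period three}\label{sec:three}

By Proposition~\ref{prop:cubic}, only the degrees $2\le d\le5$ remain.

\subsection{Degrees $2$, $4$, and $5$}

\begin{prop}\label{prop:245}
If $d\in\{2,4,5\}$, then $F$ is irreducible.
\end{prop}

\begin{proof}
Suppose that $F=GH$ with $1\le\deg G\le\deg H$.

\noindent\textbf{Case} $d=2$: The form $G$ is linear, so $G(O)\ne0$ by Lemma~\ref{lem:O}. Then $H$ defines a conic that is singular at $O$. Such a conic is a union of lines through $O$, contrary to the same lemma.

\noindent\textbf{Case} $d=4$: By Proposition~\ref{prop:cubic}(a), $F$ has no linear factor. So $G$ and $H$ are irreducible of degrees $2$ and $3$, and a cyclic permutation of the variables multiplies $G$ by a cube root of unity $\chi$. If $p=3$, then $\chi=1$. If $p\ne3$, then $G(O)\ne0$ by Proposition~\ref{prop:cubic}(b), and again $\chi=1$. Therefore
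\[
G=A(x_0^2+x_1^2+x_2^2)+B(x_0x_1+x_1x_2+x_2x_0),
\]
where $A\ne0$ because $F(1,0,0)\ne0$. The roots of $G(t,1,0)=At^2+Bt+A$ have the form $\tau,\tau^{-1}$, and both are roots of $F(t,1,0)=-(t^5-t+1)$. Hence
\[
\tau^5-\tau+1=0=\tau^5-\tau^4+1 .
\]
Subtracting gives $\tau^3=1$. The first equation then becomes $\tau^2-\tau+1=0$, so $\tau^3=-1$. This is impossible, since $p$ is odd.

\noindent\textbf{Case} $d=5$: Both factors are cubics, and we may assume that $G(O)=0$. By Proposition~\ref{prop:cubic}(b), we have $p=3$ and $H(O)=0$. Since $O$ is a double point of $C$ and $q=(a_0-a_1)^2$, both cubics are smooth at $O$ and tangent to the line $a_0=a_1$. So $F$ vanishes to order at least $4$ at $O$ along that line. The line is parametrized by $(1:1-t:1+t)$, and in characteristic $3$ we find
\[
F(1,1-t,1+t)=t\bigl(1+(1-t)^5+(1+t)^5\bigr)=2t^3+t^5 .
\]
This is a contradiction.
\end{proof}

\subsection{Degree $3$}

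\begin{prop}\label{prop:3}
Let $d=3$. If $p\ge5$, then $F$ is irreducible. If $p=2$, then $C$ is the union of two distinct smooth conics defined over $\bbF_4$, both passing through $O$.
\end{prop}

\begin{proof}
Let $\omega$ be a primitive cube root of unity, and change coordinates by
\[
x_i=s+\omega^iu+\omega^{2i}v .
\]
Then
\begin{align*}
a_i&=\omega^i(\omega^2-1)u+\omega^{2i}(\omega-1)v,\\
x_i^3&=(s^3+u^3+v^3+6suv)+3\omega^i(s^2u+sv^2+u^2v)+3\omega^{2i}(s^2v+su^2+uv^2).
\end{align*}
Multiplying and summing over $i$, we obtain
\begin{equation}\label{eq:quadratic}
F/9=-3uv\,s^2+\bigl((\omega^2-1)u^3+(\omega-1)v^3\bigr)s-3u^2v^2 .
\end{equation}

Suppose that $p\ge5$. As a quadratic in $s$, the right side has coprime coefficients and discriminant
\[
(\omega^2-1)^2u^6-30u^3v^3+(\omega-1)^2v^6 .
\]
This is a quadratic form in $u^3,v^3$ with nonzero outer coefficients, and its own discriminant is $900-36=2^5\cdot3^3\ne0$. The sextic therefore has six distinct zeros and is not a square. Hence $F$ is irreducible.

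If $p=2$, then \eqref{eq:quadratic} becomes
\[
F=uvs^2+(\omega u^3+\omega^2v^3)s+u^2v^2=(u^2+\omega^2sv)(v^2+\omega su).
\]
The point $O$ is given by $u=v=0$, and the result follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:three}}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Propositions~\ref{prop:cubic}(a), \ref{prop:245}, and~\ref{prop:3} show that $C$ is reducible exactly when $(d,p)=(3,2)$. Now apply Proposition~\ref{prop:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check \eqref{eq:factor} directly. In characteristic $2$ we have
\[
f(a+h)+f(a)=h(a^2+ah+h^2).
\]
Put $y:=f(z)=z+\delta$. Applying this identity twice gives
\[
f^2(z)+f(z)=\delta Q,\qquad f^3(z)+f^2(z)=\delta Q\,(y^2+y\delta Q+\delta^2Q^2).
\]
Since $\Phi_3=(f^3(z)+z)/\delta$ and $y^2=Q+z\delta$, it follows that
\[
\Phi_3=1+(z\delta+1)Q+(\delta^2Q+y\delta+1)Q^2 .
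\]
On the other hand, $W:=\delta^2+\omega^2z\delta+\omega$ and $W':=\delta^2+\omega z\delta+\omega^2$ satisfy
\begin{align*}
W+W'&=z\delta+1,\\
WW'&=\delta^4+\delta^2(z\delta+1)+z^2\delta^2+z\delta+1=\delta^2Q+y\delta+1 .
\end{align*}
Hence $\Phi_3=(1+QW)(1+QW')$, which is \eqref{eq:factor}.

Both factors have degree $12$ in $z$. The polynomial $\Phi_3$ is squarefree, and it has exactly two irreducible factors by Propositions~\ref{prop:model} and~\ref{prop:3}. So the two displayed factors are distinct and irreducible. Substituting $\zeta^{-1}f^{m-1}(z)$ for $z$ writes the equation of $Y_1(m,3)^\zeta$ as a product of two coprime nonconstant polynomials.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:cycles}}
We first find the common zeros of the two factors in \eqref{eq:factor}. At such a point $Q\ne0$ and $W=W'$, so $z\delta=1$. The equation $QW=1$ then reads
\[
(z^2+1+z^{-2})(z^{-2}+1)=1,
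\]
which is equivalent to $(z^3+z^2+1)^2=0$. It follows that $c=z^{-1}+z^3+z=1$. Conversely, these three points are common zeros. They have exact period $3$, because $z^3+1$ acts on the roots of $z^3+z^2+1$ by squaring.

If $K$ does not contain $\bbF_4$, the nontrivial automorphism of $K(\omega)/K$ interchanges the two factors. A $K$-rational zero of $\Phi_3$ is then a common zero. This proves (a), and also (b) for odd $r$.

Now let $K=\bbF_{2^r}$ with $r$ even. Every element of $K$ has a unique square root, so \eqref{eq:map} is a bijection from the pairs we are counting onto $C^\circ(K)$. By \eqref{eq:F} and \eqref{eq:diagonal}, the set $C\smallsetminus C^\circ$ consists of the nine points with $x_0^3=x_1^3=x_2^3$, all defined over $\bbF_4$. Each conic in Proposition~\ref{prop:3} has five $\bbF_4$-points, one of them being $O$. So each contains exactly five of these nine points, and hence $2^r-4$ points of $C^\circ(K)$. The two conics share $3\varepsilon$ points of $C^\circ(K)$ by the first paragraph, and (b) follows.\qed

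\section{Eventual periods one and two}\label{sec:two}

Fix a $d$th root of unity $\zeta\ne1$. Suppose that $\Phi_n$ is irreducible, and let $L=k(c,x)$ be the function field of $Y_1(n)$. If $f^{m-1}(z)-\zeta x$ is irreducible over $L$, then its roots have degree $d^{m-1}\deg_z\Phi_n$ over $k(c)$, and so $Y_1(m,n)^\zeta$ is irreducible. To prove Theorem~\ref{thm:two}, it therefore suffices to show that $\Phi_n$ is irreducible and that $f^j(z)-\zeta x$ is irreducible over $L$ for all $j\ge1$.

\subsection{Period one}
The curve $Y_1(1)$ is given by $c=x-x^d$, so it is irreducible and $L=k(x)$. For $j\ge1$ we have
\[
f^j(z)-\zeta x\equiv z^{d^j}\pmod{x},\qquad f^j(0)-\zeta x\equiv(1-\zeta)x\pmod{x^2}.
\]
Eisenstein's criterion applies, and Theorem~\ref{thm:two} holds for $n=1$.

\subsection{Period two}
Put $t:=f(x)/x$ and $\Theta:=1+t+\cdots+t^{d-1}$. The polynomial $\Theta$ has $d-1$ distinct roots. Away from $x=0$, the pair $(t,x)$ is a system of coordinates on the $(c,x)$-plane, and
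\[
\Phi_2(c,x)=1+\frac{f(x)^d-x^d}{f(x)-x}=1+x^{d-1}\Theta .
\]
The line $x=0$ is not a component, since $\Phi_2(c,0)=1+c^{d-1}$. By Eisenstein's criterion at a root of $\Theta$, applied to the equation for $1/x$, the curve $Y_1(2)$ is irreducible and $[L:k(t)]=d-1$.

Over $L$, the map $f$ is conjugate to
\[
g(w):=\frac{f(xw)}{x}=t+\frac{1-w^d}{\Theta}.
\]
Put $\gamma_j:=g^j(0)\in k(t)$ and $R:=(t-\zeta)\Theta+1$. For $j\ge1$ we have
\begin{equation}\label{eq:H}
f^j(0)-\zeta x=-x^dH_j,\qquad\text{where}\quad H_j:=\Theta\cdot(\gamma_j-\zeta)=R-\gamma_{j-1}^d .
\end{equation}
We show that $H_j$ is never a perfect power of the relevant kind. For odd $j\ge3$ we use a height bound, in the manner of Hindes \cite{Hindes}.

\begin{prop}\label{prop:power}
Let $j\ge1$, and let $\ell$ be a prime dividing $d$. Then $f^j(0)-\zeta x$ is not an $\ell$th power in $L$.
\end{prop}

\begin{proof}
Suppose otherwise. By \eqref{eq:H}, $H_j$ is an $\ell$th power in $L$. Taking norms and using $\ell\nmid d-1$, we see that it is an $\ell$th power in $k(t)$.

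\noindent\textbf{Case} $j$ even: If $w\in k(t)$ is regular at $t=\infty$, then $g(w)=t+O(t^{1-d})$ there, and consequently
\[
g^2(w)=1-\frac{g(w)^d-t^d}{\Theta}=1+O(t^{1-d}).
\]
Hence
\begin{equation}\label{eq:infty}
\gamma_i(\infty)=1\qquad\text{for all even } i\ge2 .
\end{equation}
So $H_j$ has a pole of order $d-1$ at infinity, and it is not an $\ell$th power.

\noindent\textbf{Case} $j=1$: Here $H_1=R$ is a polynomial of degree $d$. Consider
\[
N:=(t-1)R=t^{d+1}-\zeta t^d+\zeta-1 .
\]
We have $N(0)\ne0$ and $N'=t^{d-1}\bigl((d+1)t-d\zeta\bigr)\ne0$. So $N$ has at most one multiple root, and such a root is double. As $R$ is an $\ell$th power, this forces $d=2$. But then $R=t^2+2t+2$ has discriminant $-4\ne0$, a contradiction.

\noindent\textbf{Case} $j\ge3$ odd and $d\ge3$: Put $\gamma:=\gamma_{j-1}$. By induction, $\gamma_i$ has a pole of order $1+d+\cdots+d^{i-1}$ at each root of $\Theta$, and no other finite pole. Together with \eqref{eq:infty}, this gives
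\[
D:=\deg\gamma=d^{j-1}-1\ge d^2-1 .
\]
The function $\rho:=\gamma^d/R$ has a zero of order $d$ at infinity, so it is separable. Since $R=1$ at the roots of $\Theta$, we have $\deg\rho\ge dD$.

The point at infinity, the roots of $\Theta$ and $R$, and the zeros of $\gamma$ account for at most $2d+D$ points of $\rho^{-1}\{0,1,\infty\}$. Every other point of this set is a zero of $1-\rho=H_j/R$ of order at least $\ell$, and there are at most $(\deg\rho)/\ell$ of those. Lemma~\ref{lem:mason} gives
\[
\Bigl(1-\frac1\ell\Bigr)\deg\rho\le D+2d-2 .
\]
Now $d(1-1/\ell)\ge2$, so the left side is at least $2D$. Hence $d^2-1\le D\le2d-2$, which is false.

\noindent\textbf{Case} $j\ge3$ odd and $d=2$: We have $L=k(x)$, $c=-x^2-x-1$, and $\zeta=-1$. The polynomial $h:=f^{j-1}(0)\in k[x]$ has degree $2^{j-1}\ge4$, and
\[
f^j(0)+x=h^2-x^2-1 .
\]
If this equals $w^2$, then $w\in k[x]$ and $(h-w)(h+w)=x^2+1$. Both factors have degree at most $2$, and hence so does their sum $2h$. This is a contradiction.
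\end{proof}

Proposition~\ref{prop:power} and Lemma~\ref{lem:norm} show that $f^j(z)-\zeta x$ is irreducible over $L$ for all $j$. This completes the proof of Theorem~\ref{thm:two}.\qed

\begin{thebibliography}{99}

\bibitem{Bousch}
T.~Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, Ph.D. thesis, Universit\'e de Paris-Sud, Orsay, 1992.

\bibitem{DKOPRW}
J.~R. Doyle, H.~Krieger, A.~Obus, R.~Pries, S.~Rubinstein-Salzedo, and L.~West, \emph{Reduction of dynatomic curves}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2717--2768. Numbering as in arXiv:1703.04172.

\bibitem{DP}
J.~R. Doyle and B.~Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. \textbf{156} (2020), 733--743. Numbering as in arXiv:1711.04233.

\bibitem{Gao}
Y.~Gao, \emph{Preperiodic dynatomic curves for $z\mapsto z^d+c$}, Fund. Math. \textbf{233} (2016), 37--69.

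\bibitem{HJM}
S.~Hamblen, R.~Jones, and K.~Madhu, \emph{The density of primes in orbits of $z^d+c$}, Int. Math. Res. Not. IMRN (2015), 1924--1958.

\bibitem{Hindes}
W.~Hindes, \emph{Prime divisors in polynomial orbits over function fields}, arXiv:1504.08334.

\bibitem{Igusa}
J.~Igusa, \emph{Kroneckerian model of fields of elliptic modular functions}, Amer. J. Math. \textbf{81} (1959), 561--577.

\bibitem{LS}
E.~Lau and D.~Schleicher, \emph{Internal addresses in the Mandelbrot set and irreducibility of polynomials}, SUNY Stony Brook Preprint 19, 1994.

\bibitem{Mason}
R.~C. Mason, \emph{Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser., vol.~96, Cambridge University Press, 1984.

\bibitem{Morton}
P.~Morton, \emph{On certain algebraic curves related to polynomial maps}, Compositio Math. \textbf{103} (1996), 319--350.

\end{thebibliography}

\end{document}
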